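\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=27mm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{A Short Proof of Petridis's Bounds on Higher Sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Petridis bounded $|A+hB|$ in terms of $|A|$, $|A+B|$ and $h$, gaining a factor of
order $h^{-2}$ over an estimate of Ruzsa. We give a short, self-contained proof of
his theorem. It splits $A$ only once, uses no graph theory, and obtains both of his
bounds from a single inequality.
\end{abstract}

\section{Introduction}

For finite sets $A$ and $B$ in a commutative group write
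$$A+B=\{a+b: a\in A,\ b\in B\},$$
and let $hB$ be the sum of $h$ copies of $B$, with $0B=\{0\}$. Suppose that $|A|=m$
and $|A+B|\leq\alpha m$. How large can $A+hB$ be?

Pl\"unnecke's method \cite{Plunnecke} gives $|hB|\leq\alpha^h m$, which answers the
question when $A=B$. For different sets no bound linear in $m$ is possible. Ruzsa
\cite{Ruzsa2007,Ruzsa2009} treated the case $h=2$ by an argument that in general gives
$$|A+hB|\leq \alpha^h m^{2-1/h},$$
and neither exponent can be lowered (see \cite[Sections 3 and 6]{Petridis}). Petridis
\cite[Theorem 1.3]{Petridis} then improved the dependence on $h$.

\begin{theorem}[Petridis]\label{main}
Fix a positive integer $h$. If $A$ and $B$ are finite non-empty sets in a commutative
group with $|A|=m$ and $|A+B|\leq\alpha m$, then
\begin{align}
|A+hB| &\leq (1+o(1))\,\frac{e}{2h^2}\,\alpha^h m^{2-1/h}, \label{first}\\
|A+hB| &\leq m+(1+o(1))\,\frac{e}{h}\,(\alpha-1)\alpha^{h-1} m^{2-1/h}. \label{second}
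\end{align}
Both $o(1)$ terms are $O(m^{-1/h})$, with an implied constant that depends only on $h$.
\end{theorem}

The main term of \eqref{second} is the smaller of the two when $\alpha<1+1/(2h-1)$.

The proof in \cite{Petridis} first strengthens Pl\"unnecke's inequality for
commutative graphs. This is used to decompose $A$ into a sequence of pieces with
increasing magnification ratios, each measured relative to the pieces before it. Every
piece is estimated in two ways, and the smaller estimate is majorised by a linear
function so that it can be summed. A separate induction gives \eqref{second}. Section 8
of that paper points out that an inequality of Reiher can replace the graph theory,
leaving the other steps in place. We know of no shorter route in the literature. The
later theorem of Murphy, Palsson and Petridis \cite{MPP} on different summands uses the
same kind of decomposition.

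Our purpose is to show that none of these steps is needed. Let $K$ be the least value
of $|Z+B|/|Z|$ over non-empty $Z\subseteq A$. We take one set $X\subseteq A$ that
minimises
$$|X+B|-LK|X|,$$
where $L$ is a large constant. Comparing $X$ with its subsets shows that $|X+hB|$ is at
most linear in $m$, so a wasteful estimate for it does no harm. Comparing $X$ with $A$
shows that $X+B$ misses little more than $(\alpha-K)m$ elements of $A+B$. Each missed
element accounts for at most about $(e/h)K^{h-1}m^{1-1/h}$ further elements of $A+hB$.
The two bounds of the theorem are then just two ways of estimating $K^{h-1}(\alpha-K)$.

Splitting $A$ into a slow and a fast growing part is Ruzsa's idea. Keeping track of
$K$, and counting unordered sums in the fast part, are ideas from \cite{Petridis}. What
is new is that the single cut above, with Pl\"unnecke's inequality stated for
increments, gives the whole theorem.

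Section~\ref{slow} deals with the slow part and Section~\ref{fast} with the fast part.
They are combined in Section~\ref{upper}, and Section~\ref{further} comments on the
constants. No outside result is assumed. All sets are finite subsets of a commutative
group, and $B$ is non-empty.

\section{Pl\"unnecke's Inequality}\label{slow}

The following lemma is proved by the argument of Petridis's short proof of
Pl\"unnecke's inequality \cite[Proposition 2.1]{NewProofs}. We allow $\lambda$ to
exceed $|X+B|/|X|$, and we keep the increments instead of adding them up at once. The
latter is what preserves the factor $\alpha-1$ in \eqref{second}.

\begin{lemma}\label{increments}
Let $\lambda\geq1$, and suppose that $|X+B|-\lambda|X|\leq|Z+B|-\lambda|Z|$ for every
$Z\subseteq X$. Then for every $h\geq1$
$$|X+hB|\leq |X|+(1+\lambda+\dots+\lambda^{h-1})\,(|X+B|-|X|).$$
\end{lemma}

\begin{proof}
We claim that whenever $C\subseteq C'$,
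\begin{equation}\label{step}
|X+C'+B|-|X+C+B|\leq\lambda\,(|X+C'|-|X+C|).
\end{equation}
Both sides telescope, so we may assume that $C'=C\cup\{c\}$. Let
$Z=\{x\in X: x+c\in X+C\}$. The right side of \eqref{step} is $\lambda(|X|-|Z|)$. The
elements counted on the left lie in $X+B+c$, but not in its subset $Z+B+c$, which is
contained in $X+C+B$. Their number is therefore at most
$|X+B|-|Z+B|\leq\lambda(|X|-|Z|)$, as claimed.

Translate $B$ so that $0\in B$, and put $d_j=|X+jB|-|X+(j-1)B|$. Taking $C=(j-1)B$ and
$C'=jB$ in \eqref{step} gives $d_{j+1}\leq\lambda d_j$. Hence
$d_j\leq\lambda^{j-1}d_1$, and we sum over $1\leq j\leq h$.
\end{proof}

The classical bound on $|hB|$ is a special case.

\begin{corollary}[Pl\"unnecke]\label{hB}
Let $A$ be non-empty and let $K=\min_{\emptyset\neq Z\subseteq A}|Z+B|/|Z|$. Then
$|hB|\leq K^h|A|$.
\end{corollary}

\begin{proof}
A set $Y$ attaining the minimum satisfies the hypothesis of Lemma~\ref{increments} with
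$\lambda=K$, and $|Y+B|-|Y|=(K-1)|Y|$. So $|hB|\leq|Y+hB|\leq K^h|Y|\leq K^h|A|$.
\end{proof}

\begin{remark}
The function $|Z+B|-\lambda|Z|$ is familiar from expositions of Petridis's method, such
as \cite{Oxford}. Reiher's inequality, quoted in \cite[Section 8]{Petridis}, is another
version of that method for differences of sumsets.
\end{remark}

\section{Counting New Sums}\label{fast}

We next bound the contribution of the elements outside a given subset of $A$. The count
is that of \cite[Section 4]{Petridis}. We finish it with a geometric mean, which gives
a bound of the type found by Balister and Bollob\'as \cite{BB} and avoids the
pseudo-cardinality of $B$ used in \cite{Petridis}.

\begin{lemma}\label{count}
For every $X\subseteq A$ and $h\geq1$,
$$|A+hB|-|X+hB|\leq\frac{|hB|^{1-1/h}}{(h!)^{1/h}}\,
\bigl(|A+B|-|X+B|+h\,|A\setminus X|\bigr).$$
\end{lemma}

\begin{proof}
Again both sides telescope, so we may assume that $A\setminus X=\{a\}$. The set
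$R=\{b\in B: a+b\notin X+B\}$ has $r=|A+B|-|X+B|$ elements. If $b_1,\dots,b_h\in B$ and
some $b_i$ is not in $R$, then $a+b_1+\dots+b_h\in X+hB$. So the left side is at most
$|hR|$. Now
$$|hR|\leq|hB|\qquad\text{and}\qquad
|hR|\leq\binom{r+h-1}{h}\leq\frac{(r+h)^h}{h!}.$$
Raise these to the powers $1-1/h$ and $1/h$ respectively, and multiply.
\end{proof}

\section{Upper Bounds}\label{upper}

We now make the cut described in the introduction.

\begin{proposition}\label{cut}
Let $A$, $B$, $h$, $m$ and $\alpha$ be as in Theorem~\ref{main}, and let $K$ be as in
Corollary~\ref{hB}, so that $1\leq K\leq\alpha$. For every real $L>1$,
$$|A+hB|\leq m+h(L\alpha)^{h-1}(\alpha-1)\,m
+\frac{L+h}{L-1}\cdot\frac{K^{h-1}(\alpha-K)}{(h!)^{1/h}}\,m^{2-1/h}.$$
\end{proposition}

\begin{proof}
Choose $X\subseteq A$, possibly empty, to minimise $|X+B|-LK|X|$. Put
$\Delta=|A+B|-|X+B|$ and $y=|A\setminus X|$. Comparing $X$ with $A$ gives
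\begin{equation}\label{compare}
LKy\leq\Delta.
\end{equation}
In particular $y\leq\Delta$, which says that $|X+B|-|X|\leq|A+B|-|A|$. By minimality,
Lemma~\ref{increments} applies to $X$ with $\lambda=LK\leq L\alpha$. Therefore
\begin{equation}\label{slowbound}
|X+hB|\leq m+h(L\alpha)^{h-1}(\alpha-1)\,m.
\end{equation}

On the other hand $|X+B|\geq K|X|=K(m-y)$, so by \eqref{compare}
$$\Delta\leq(\alpha-K)m+Ky\leq(\alpha-K)m+\Delta/L.$$
Rearranging, and using $y\leq\Delta/L$, we get
$$\Delta+hy\leq\Bigl(1+\frac hL\Bigr)\Delta\leq\frac{L+h}{L-1}\,(\alpha-K)\,m.$$
Substitute this and $|hB|\leq K^hm$ into Lemma~\ref{count}, and add \eqref{slowbound}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $h=1$ both bounds follow at once from $|A+B|\leq\alpha m$, so let $h\geq2$. The
exponential series shows that $e^h>h^h/h!$, that is, $(h!)^{-1/h}<e/h$. We can
therefore fix $L>1$, depending only on $h$, with
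$\frac{L+h}{L-1}(h!)^{-1/h}\leq e/h$. Proposition~\ref{cut} becomes
\begin{equation}\label{both}
|A+hB|\leq m+O\bigl((\alpha-1)\alpha^{h-1}m\bigr)
+\frac eh\,K^{h-1}(\alpha-K)\,m^{2-1/h},
\end{equation}
with an implied constant that depends only on $h$.

Since $1\leq K\leq\alpha$ we have $K^{h-1}(\alpha-K)\leq(\alpha-1)\alpha^{h-1}$, and
\eqref{second} follows. The function $x^{h-1}(\alpha-x)$ is largest on $[0,\alpha]$ at
$x=(1-1/h)\alpha$, so we also have
\begin{equation}\label{max}
K^{h-1}(\alpha-K)\leq\Bigl(1-\frac1h\Bigr)^{h-1}\frac{\alpha^h}{h}
\leq\frac{\alpha^h}{2h},
\end{equation}
where the last step is Bernoulli's inequality $(1+\frac1{h-1})^{h-1}\geq2$. As the first
two terms on the right of \eqref{both} are $O(\alpha^hm)$, this gives \eqref{first}. In
both cases the relative error is $O(m^{-1+1/h})$, which is $O(m^{-1/h})$ because
$h\geq2$.
\end{proof}

\section{Further Remarks}\label{further}

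Let $h\geq2$ be fixed. Taking $L=m^{1/(2h)}$ in Proposition~\ref{cut} and letting
$m\to\infty$ replaces $e/h$ by the smaller constant $(h!)^{-1/h}$, at the cost of a more
slowly decaying error. Together with \eqref{max} this gives, uniformly in $\alpha$,
\begin{equation}\label{better}
|A+hB|\leq(1+o(1))\,\frac{(1-1/h)^{h-1}}{h\,(h!)^{1/h}}\,\alpha^hm^{2-1/h}.
\end{equation}
It also shows that \eqref{first} and \eqref{second} hold with no $o(1)$ term once $m$ is
large enough in terms of $h$.

A bound valid for all $\alpha$ cannot do much better, as one case of
\cite[Example 1.2]{Petridis} shows. In $\mathbb{Z}_n^h\times\mathbb{Z}$ let $B$ be the
union of the $h$ coordinate axes of $H=\mathbb{Z}_n^h\times\{0\}$. Let $A$ consist of
$H$ and the points $(0,1),\dots,(0,t)$, where $t=\lfloor n^{h-1}/(h(h-1))\rfloor$. Then
$|A+B|\leq n^h+thn\leq\alpha m$ with $\alpha=h/(h-1)$. Since $hB=H$, as $n\to\infty$ we
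have
$$|A+hB|=(t+1)n^h=(1+o(1))\,\frac{(1-1/h)^{h-1}}{h^2}\,\alpha^hm^{2-1/h}.$$
The constant in \eqref{better} exceeds this one by the factor $h/(h!)^{1/h}<e$. The
example has $\alpha\leq2$, and it does not decide whether faster decay in $h$ holds for
large $\alpha$.

\end{document}
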